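\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\eps}{\varepsilon}

\title{\bf A double bounded key identity\\ for Schur's partition theorem in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Schur's 1926 partition theorem, and its generalization to any number of primary colors, to partitions of bipartite numbers. The difference conditions may be violated by the first coordinates of the parts, but each violation is paid for in a second coordinate. These theorems come from a key identity with two bases and two bounds $L,M$. Its right hand side is given by the modified Macdonald polynomial of a rectangle, and becomes a double infinite product as $L,M\to\infty$. The classical theorems are the case $M=1$. We also prove that no identity of the same local type exists for the six colors of G\"ollnitz's (big) theorem, or for the three colors of Schur's theorem in dimension three or more.
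\end{abstract}

\section{Introduction}

This paper is about the following identity in two bases $q$ and $t$: {\it For all positive integers $r,L,M$,}
\begin{multline}
\sum_{\pi}A^\pi t^{|\pi|}q^{E(\pi)}\prod_{P}\qb{M-w_P}{f_P}\\
=\sum_{i_1,\dots,i_r\ge0}A_1^{i_1}\cdots A_r^{i_r}\,q^{(M-1)N}
\big\langle \widetilde H_{(M^L)}(x;q^{-1},t),\,h_{LM-N}\,e_{i_1}\cdots e_{i_r}\big\rangle,
\label{key}
\end{multline}
{\it where $N=i_1+\dots+i_r$ and $\pi$ runs over all colored partitions whose parts occupy levels less than $L$. If the bound $L$ is removed, then}
\begin{equation}
\sum_{\pi}A^\pi t^{|\pi|}q^{E(\pi)}\prod_{P}\qb{M-w_P}{f_P}
=\prod_{a=1}^r\prod_{m\ge0}\prod_{n=0}^{M-1}(1+A_at^mq^n).
\label{strip}
\end{equation}

Here $\widetilde H_\mu$ is the modified Macdonald polynomial, $h_n$ and $e_n$ are the complete and elementary symmetric functions, and $\langle\ ,\ \rangle$ is the Hall scalar product. We write $(z)_n=\prod_{j=0}^{n-1}(1-zq^j)$ and $\qb nk=(q)_n/((q)_k(q)_{n-k})$, which is $0$ unless $0\le k\le n$. The symbol $\chi(\cdot)$ is $1$ for a true statement and $0$ for a false one.

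The left hand side needs more explanation. A {\it color} is a nonempty set $S=\{s_1<\dots<s_k\}$ of {\it letters} from $\{1,\dots,r\}$, the singletons being the primary colors. A {\it part} is a pair $P=(m,S)$ with {\it size} $m\ge0$. We regard it as a word occupying the {\it levels} $m,\dots,m+k-1$:
\[
P(m)=s_1,\ \dots,\ P(m+k-1)=s_k,\qquad P(\ell)=0\ \text{ for all other }\ell .
\]
Write $P\succ_\ell Q$ if $(P(\ell+1),P(\ell+2),\dots)$ is lexicographically greater than $(Q(\ell+1),Q(\ell+2),\dots)$. Put $d(P,Q)=\sum_\ell d_\ell(P,Q)$, where
\begin{equation}
\begin{split}
d_\ell(P,Q)=\chi\big(P(\ell)>0,\ Q(\ell)>0\big)
&+\chi\big(P(\ell)<Q(\ell)<P(\ell+1),\ P\succ_\ell Q\big)\\
&+\chi\big(Q(\ell)<P(\ell)<Q(\ell+1),\ Q\succ_\ell P\big).
\end{split}
\label{d}
\end{equation}
Two parts {\it conflict} if $d(P,Q)>0$. This happens when they share a level, or when one begins directly after the other ends and the letters increase across the junction. So for $m\le m'$, the parts $(m,S)$ and $(m',S')$ are free of conflict exactly when
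\begin{equation}
m'-m\ge|S|+\chi(\max S<\min S').
\label{gap}
\end{equation}
We say that $P$ {\it precedes} $Q$ if $P$ ends on a higher level than $Q$, or if they end on the same level and $P(\ell)<Q(\ell)$ at the highest level where they differ.

A {\it colored partition} $\pi$ is any finite multiset of parts; no difference condition is imposed. The frequency of $P$ is $f_P$, the sum of the sizes is $|\pi|$, and $A^\pi$ has a factor $A_a$ for each occurrence of the letter $a$. Finally,
\begin{equation}
E(\pi)=\sum_Pd(P,P)\binom{f_P}2+\sum_{Q\text{ precedes }P}d(P,Q)f_Pf_Q,
\qquad
w_P=\sum_{\substack{Q\text{ precedes }P\\ d(P,Q)>0}}f_Q .
\label{Ew}
\end{equation}
Products over $P$ are taken over the parts with $f_P>0$.

When $M=1$, the partitions without conflicts have weight $A^\pi t^{|\pi|}$ in \eqref{strip}, and all others have weight $0$. Up to a shift of the sizes and a renumbering of the letters, \eqref{gap} is the condition in Corteel and Lovejoy's colored form \cite{CL} of Andrews's generalizations \cite{A1,A2} of Schur's theorem \cite{S}. For $r=2$ this form is due to Alladi and Gordon \cite{AG}. The scalar product in \eqref{key} is then $t^{\sum\binom{i_a}2}$ times a $t$-multinomial coefficient. For $r=2$ we recover the case of equal bounds in the identity of Alladi and Berkovich \cite{AB1}, \cite[(1.7)]{AB2}.

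At the other extreme, $M\to\infty$ gives
\begin{equation}
\sum_{\pi}\frac{A^\pi t^{|\pi|}q^{E(\pi)}}{\prod_P(q)_{f_P}}
=\prod_{a=1}^r\prod_{m,n\ge0}(1+A_at^mq^n).
\label{plane}
\end{equation}
The product counts partitions of vectors, and so does the sum. For $r=2$ the outcome is as follows (Theorem 2 in \S4), the parts being vectors $(m,n)$ with $m\ge1$ and $n\ge0$.
\begin{quote}
{\it A bipartite number has as many partitions into distinct parts $(m,n)$ with $3\nmid m$ as it has partitions in which only parts with $3\mid m$ may repeat, and in every part $(m,n)$ the coordinate $n$ is at least the number of other parts $(m',n')$ with
$m'-m\in\{1,2\}$ if $3\nmid m$, or with $m'-m\in\{0,1,2,3\}$ if $3\mid m$.}
\end{quote}
If all second coordinates are $0$, this is Schur's theorem.

The search for theorems beyond Schur's has mostly proceeded by adding primary colors. Three colors give G\"ollnitz's theorem \cite{G,AAG}, whose bounded form is in \cite{AB2}. Four were treated by Alladi, Andrews and Berkovich \cite{AAB}, and any number by Konan \cite{K}. Much less is known about raising the dimension. Euler's theorem on distinct parts holds for multipartite numbers, by Cheema and Motzkin \cite{CM} (see \cite[Ch.~12]{A3}). Carlitz's bipartition identity \cite{C,A4} has an order condition on the parts, but its product involves only vectors next to the diagonal. One can also apply a one-dimensional theorem separately on each of a family of parallel lines. Apart from that device, we know of no earlier extension of Schur's theorem to vector partitions.

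The proof rests on reading parts as the increasing runs in the columns of an array. In \S2 we show that the left hand side of \eqref{key} and a sum over arrays obey the same recurrence. In \S3 the sum over arrays is evaluated with the formula of Haglund, Haiman and Loehr \cite{HHL}, the only substantial result that we quote. The partition theorems are deduced in \S4. In \S5 we find the limits of the phenomenon: G\"ollnitz's product, which \eqref{plane} reaches with seven colors, cannot be reached by a sum of this type with his six, and Schur's colors fail in dimension three and higher. Open questions are in \S6, and two routine verifications are in Appendices A and B.

\section{Recurrences}

A {\it row} is a word $x=(x_1,\dots,x_M)$ with entries in $\{0,1,\dots,r\}$. Its {\it content} $\alpha=(\alpha_1,\dots,\alpha_r)$ lists the frequencies of its nonzero entries. Let $\eps(a,b)=\chi(0<a<b)$. Given rows $x$ and $y$, call position $i$ {\it linked} if $\eps(x_i,y_i)=1$. Let $s(x,y)$ be the number of unlinked positions with $y_i>0$, and put
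\begin{equation}
c(x,y)=\sum_{i<j}c_{ij},\qquad
c_{ij}=\chi(x_i>0)-\eps(x_i,y_i)+\eps(x_i,x_j)+\eps(x_j,y_i).
\label{c}
\end{equation}
For a row $y$ of content $\beta$, define
\begin{equation}
T_{\alpha,\beta}(z)=\sum_{x\text{ of content }\alpha}z^{s(x,y)}q^{c(x,y)} .
\label{T}
\end{equation}
As the notation indicates, this sum does not depend on the order of the entries of $y$. That is checked in Appendix A.

For $0\le\ell\le L$ let
\begin{equation}
p_\ell(\alpha)=\sum_{\sigma_\ell,\dots,\sigma_{L}}\ \prod_{k=\ell}^{L-1}
A^{\sigma_k}\,t^{(k+1)s(\sigma_k,\sigma_{k+1})}\,q^{c(\sigma_k,\sigma_{k+1})},
\label{p}
\end{equation}
summed over sequences of rows in which $\sigma_\ell$ has content $\alpha$ and $\sigma_L$ is the zero row. Here $A^x=A^\alpha=\prod_aA_a^{\alpha_a}$ for a row $x$ of content $\alpha$. Then
\begin{equation}
p_\ell(\alpha)=A^\alpha\sum_\beta T_{\alpha,\beta}(t^{\ell+1})\,p_{\ell+1}(\beta),
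\qquad p_L(\alpha)=\chi(\alpha=0).
\label{rec}
\end{equation}

Now put $W(\pi)=q^{E(\pi)}\prod_P\qb{M-w_P}{f_P}$, and let $|\pi|_\ell$ be the sum of those sizes in $\pi$ which exceed $\ell$. Define
\[
g_\ell(\alpha)=\sum_\pi A^\pi t^{|\pi|_\ell}W(\pi),
\]
summed over the partitions that lie within the levels $\ell,\dots,L-1$ and whose letters on level $\ell$ have content $\alpha$. The left hand side of \eqref{key} is $\sum_\alpha g_0(\alpha)$. We claim that $g_\ell$ also satisfies \eqref{rec}. The value of $g_L$ is clear.

Fix a partition $\pi'$ counted by $g_{\ell+1}(\beta)$, and consider the partitions $\pi$ counted by $g_\ell(\alpha)$ that reduce to $\pi'$ when level $\ell$ is erased. Such a $\pi$ arises in two steps. First, some $\mu$ of the parts of size $\ell+1$ are {\it extended} to level $\ell$ by a smaller letter. Second, $\nu_a$ {\it new} parts $(\ell,\{a\})$ are added for each $a$. Let $\gamma_a$ be the number of unextended parts of size $\ell+1$ whose first letter exceeds $a$. We have
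\begin{equation}
W(\pi)=W(\pi')\,q^{\Delta}\,\Pi_1\Pi_2,
\label{ratio}
\end{equation}
where $\Delta$ is the sum of $d_\ell$ over all pairs of parts of $\pi$, and
\[
\Pi_1=\prod_{R}\frac{(q)_{f_R(\pi')}}{\prod_{P\text{ reducing to }R}(q)_{f_P(\pi)}},
\qquad
\Pi_2=\prod_{a:\ \nu_a>0}\qb{M-\mu-\gamma_a-\nu_1-\dots-\nu_{a-1}}{\nu_a}.
\]
Indeed, $d_k$ depends only on the levels $\ge k$ and vanishes when level $k$ is empty, so $E(\pi)=E(\pi')+\Delta$. Extension neither creates nor removes conflicts between old parts, and it preserves the order of unequal ones. The parts reducing to a given $R$ are consecutive and conflict with one another. Their binomial coefficients therefore multiply to that of $R$ in $\pi'$ times the multinomial coefficient in $\Pi_1$. The new parts come last, in increasing order of $a$. Among its predecessors, $(\ell,\{a\})$ conflicts with the $\mu$ extended parts, with $\gamma_a$ unextended ones, and with the new parts having smaller letters. This gives $\Pi_2$.

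By \eqref{ratio} we may assume $W(\pi')\ne0$. The parts of $\pi'$ on level $\ell+1$ conflict pairwise, so the binomial coefficient of the last of them shows that there are at most $M$. List them as words in weakly decreasing lexicographic order, and pad the list with zero words to get $R_1,\dots,R_M$. The row $y_i=R_i(\ell+1)$ has content $\beta$, and
\[
y_1\ge y_2\ge\dots\ge y_M .
\]
Every row $x$ of content $\alpha$ now determines a partition $\pi$. If $i$ is linked, extend $R_i$ by the letter $x_i$. If $i$ is unlinked and $x_i>0$, add the new part $(\ell,\{x_i\})$. Since $|\pi|_\ell=|\pi'|_{\ell+1}+(\ell+1)s(x,y)$, our claim follows from \eqref{ratio} once we show that for each $\pi$
\begin{equation}
\sum_{x\mapsto\pi}q^{c(x,y)-\Delta}=\Pi_1\Pi_2 .
\label{local}
\end{equation}

Write $x=u+v$, where $u$ is supported on the linked positions and $v$ on the unlinked ones. Parts that begin above level $\ell+1$ contribute nothing to $\Delta$. Nor does the pair formed by $R_i$ and a new part at the same position, because $v_i\ge y_i$ there. Hence $\Delta=\sum_{i<j}\Delta_{ij}$, where $\Delta_{ij}$ is the total of $d_\ell$ between the parts at position $i$ and those at position $j$. For $i<j$ we never have $R_j\succ_\ell R_i$, and $v_i>0$ implies $v_i\ge y_i\ge y_j$. With this in hand, \eqref{d} and \eqref{c} give
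\[
\begin{array}{ll|l|l}
i&j&c_{ij}&\Delta_{ij}\\ \hline
\text{linked}&\text{linked}&1+\chi(u_i<u_j)&1+\chi(u_i<u_j,\ R_i\ne R_j)\\
\text{unlinked}&\text{linked}&\chi(v_i>0)+1&\chi(v_i>0)+\chi(R_i\ne R_j)\\
\text{linked}&\text{unlinked}&\eps(u_i,v_j)+\eps(v_j,y_i)&\chi(v_j>0)+\chi(u_i<v_j<y_i)\\
\text{unlinked}&\text{unlinked}&\chi(v_i>0)+\eps(v_i,v_j)+\eps(v_j,y_i)&\chi(v_iv_j>0)+\eps(v_j,y_i).
\end{array}
\]
The two entries in the third line are equal, since $0<u_i<y_i$. Therefore
\begin{equation}
\begin{split}
c(x,y)-\Delta={}&\#\{i<j:\ R_i=R_j,\ u_i<u_j\}\\
&+\#\{i<j\text{ both unlinked}:\ v_i>0,\text{ and }v_j=0\text{ or }v_j>v_i\}.
\end{split}
\label{excess}
\end{equation}

The partition $\pi$ prescribes $u$ up to rearrangement within each block of equal $R_i$. By MacMahon's theorem on inversions, the first count in \eqref{excess} has generating function $\Pi_1$.

For fixed $u$, build $v$ by placing the letters $a=1,2,\dots,r$ in turn. The letter $a$ may go to the unlinked positions with $y_i\le a$. These are the last $M-\mu-\gamma_a$ unlinked positions, and $\nu_1+\dots+\nu_{a-1}$ of them are already taken. Each copy of $a$ adds to the second count the number of positions to its right that remain free after this step. The generating function is thus $\Pi_2$, which is $0$ when no placement exists. This proves \eqref{local}, and hence
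\begin{equation}
g_\ell(\alpha)=p_\ell(\alpha)\qquad(0\le\ell\le L).
\label{gp}
\end{equation}

\medskip\noindent{\bf Remark 1}: The invariance of \eqref{T} is a form of the inversion flip of Loehr and Niese \cite{LN}. Sorting columns by such flips was used by Corteel, Haglund, Mandelshtam, Mason and Williams \cite{CHMMW}. Expansions of $\widetilde H_\mu$ in products of $q$-binomial coefficients, built row by row, are due to Garbali and Wheeler \cite{GW} and to Jin and Lin \cite{JL}. What we need here is that the sum can be organized by the multiset of runs, with an exponent $E(\pi)$ that depends only on pairs of nearby parts.

\section{The limiting identity}

An {\it array} $\sigma$ consists of rows $\sigma_0,\dots,\sigma_{L-1}$. Choose any total order on $\{0,1,\dots,r\}$. Put $I(a,b)=1$ if $a$ is greater than $b$ in this order or if $a=b\ne0$, and $I(a,b)=0$ otherwise. Define
\begin{align*}
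\maj\sigma&=\sum_{\ell=0}^{L-2}(\ell+1)\sum_iI(\sigma_{\ell,i},\sigma_{\ell+1,i}),\\
\inv\sigma&=\sum_{\ell=0}^{L-1}\sum_{i<j}I(\sigma_{\ell,i},\sigma_{\ell,j})
+\sum_{\ell=0}^{L-2}\sum_{i<j}\big\{I(\sigma_{\ell,j},\sigma_{\ell+1,i})-I(\sigma_{\ell,i},\sigma_{\ell+1,i})\big\}.
\end{align*}
Haglund, Haiman and Loehr \cite[Theorem 2.2 and \S4]{HHL} proved that, {\it whatever order is chosen},
\begin{equation}
\sum_\sigma q^{\inv\sigma}t^{\maj\sigma}
=\big\langle\widetilde H_{(M^L)}(x;q,t),\,h_{LM-N}\,e_{i_1}\cdots e_{i_r}\big\rangle,
\label{hhl}
\end{equation}
where the sum is over the arrays in which each $a\ge1$ occurs $i_a$ times. (In their terms, $\sigma$ is a super filling with top row $\sigma_0$, the letter $0$ is positive, and $1,\dots,r$ are negative.) Give an array with $N$ nonzero entries the weight
\begin{equation}
A_1^{i_1}\cdots A_r^{i_r}\,q^{(M-1)N-\inv\sigma}\,t^{\maj\sigma}.
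\label{wt}
\end{equation}
For every order, the total weight of all arrays is then the right hand side of \eqref{key}. Call it $F_L(A_1,\dots,A_r)$.

First take the order $1,2,\dots,r,0$, listed from least to greatest. Here $I(a,b)=\chi(b>0)-\eps(a,b)$, so that $\sum_iI(x_i,y_i)=s(x,y)$ and
\[
c_{ij}=\chi(x_i>0)+\chi(x_j>0)-\big\{I(x_i,x_j)+I(x_j,y_i)-I(x_i,y_i)\big\}.
\]
As $I(a,0)=0$, appending a zero row $\sigma_L$ changes neither statistic. Thus \eqref{wt} is the summand of \eqref{p} for $\ell=0$, and $F_L=\sum_\alpha p_0(\alpha)$. Together with \eqref{gp} this proves \eqref{key}.

To find $F=\lim_{L\to\infty}F_L$, we compare two other orders:
\[
\mathcal O_1:\ r,1,\dots,r-1,0\qquad\text{and}\qquad \mathcal O_2:\ 1,\dots,r-1,0,r .
\]
Fix $K$, take $L\ge K+r+2$, and work modulo $t^{K+1}$. The left hand side of \eqref{key} shows that $F_L\equiv F$. If $\maj\sigma\le K$, then from level $K$ onward each column increases, and only $0$ can be repeated. For $\mathcal O_1$ this forces the last two rows to be zero. For $\mathcal O_2$ it forces $\sigma_{L-2}$ to be zero and $\sigma_{L-1}$ to consist of $0$'s and $r$'s.

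The two orders are related by
\[
I_2(a,b)=I_1(a,b)+\chi(a=r)-\chi(b=r).
\]
Hence, on an array whose last two rows are zero, they give the same $\inv$. If $\sigma_\ell$ contains $n_\ell$ letters $r$, then $\maj$ for $\mathcal O_2$ exceeds $\maj$ for $\mathcal O_1$ by $\sum_\ell(\ell+1)(n_\ell-n_{\ell+1})=\sum_\ell n_\ell$. So under $\mathcal O_2$ these arrays have total weight $F(A_1,\dots,A_{r-1},tA_r)$ modulo $t^{K+1}$.

Still under $\mathcal O_2$, write $r$ in a set $J$ of positions of the last row. This leaves $\maj$ alone and adds $\sum_{i\in J}(M-i)$ to $\inv$, so it multiplies \eqref{wt} by $\prod_{i\in J}A_rq^{i-1}$. Summing over $J$ and letting $K\to\infty$, we get
\begin{equation}
F(A_1,\dots,A_r)=(-A_r)_M\,F(A_1,\dots,A_{r-1},tA_r).
\label{fe}
\end{equation}
The right hand side of \eqref{key} is symmetric in $A_1,\dots,A_r$, so the same equation holds in each variable. Since $F(t^nA_1,\dots,t^nA_r)\equiv1$ modulo $t^n$, iteration yields \eqref{strip}. Only finitely many $\pi$ contribute to a given monomial in $A_1,\dots,A_r,t$. We may therefore let $M\to\infty$ and obtain \eqref{plane}.

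\section{A bipartite version of Schur's partition theorem}

We now supply every part $P=(m,S)$ of $\pi$ with a second coordinate $n\ge0$, turning it into a vector $(m,n)$ of color $S$. Put
\[
b_P=\sum_{Q\text{ precedes }P}d(P,Q)f_Q .
\]
This measures how badly $P$ and its predecessors violate \eqref{gap}. Since $d(P,P)=|S|$, we have
\begin{equation}
W(\pi)=\prod_Pq^{|S|\binom{f_P}2+b_Pf_P}\qb{M-w_P}{f_P}.
\label{fac}
\end{equation}
With $f=f_P$, the factor belonging to $P$ is the generating function of the sequences $n_1<\dots<n_f$ such that
\begin{gather}
n_1\ge b_P,\qquad n_{j+1}-n_j\ge|S|,\label{low}\\
n_f\le b_P+|S|(f-1)+M-w_P-f.\label{up}
\end{gather}
Indeed, subtracting $b_P+|S|(j-1)$ from $n_j$ leaves a partition in a box with sides $f$ and $M-w_P-f$. Comparing coefficients in \eqref{plane} and \eqref{strip} gives our first theorem.

\begin{thm}
Let $\mathcal D(N_1,N_2;i_1,\dots,i_r)$ be the number of ways to choose sets $X_1,\dots,X_r\subset\mathbb Z_{\ge0}^2$, with $|X_a|=i_a$, whose elements add up to $(N_1,N_2)$.

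Let $\mathcal S(N_1,N_2;i_1,\dots,i_r)$ be the number of partitions of $(N_1,N_2)$ into colored vectors of $\mathbb Z_{\ge0}^2$ such that each letter $a$ occurs in the colors of $i_a$ parts, and for every $P=(m,S)$ the second coordinates of the parts with first coordinate $m$ and color $S$ satisfy \eqref{low}. Then
\[
\mathcal D(N_1,N_2;i_1,\dots,i_r)=\mathcal S(N_1,N_2;i_1,\dots,i_r).
\]
Equality persists if all second coordinates on the left are required to be less than $M$, and \eqref{up} is imposed on the right.
\end{thm}

For $r=2$ the colors can be dispensed with. Replace $t,A_2,A_1$ by $t^3,At,Bt^2$. The parts $(m,\{2\})$, $(m,\{1\})$, $(m,\{1,2\})$ become the integers $3m+1$, $3m+2$, $3m+3$, and ``precedes'' becomes ``is larger than''. From \eqref{d}, two different integers have $d=1$ if they differ by $1$ or $2$, or are consecutive multiples of $3$. Otherwise they have $d=0$. So for the integer $m$,
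\[
b_m=w_m=f_{m+1}+f_{m+2}+\chi(3\mid m)f_{m+3}.
\]
If $3\nmid m$, the factor in \eqref{fac} generates the sets of $f_m$ integers from the interval $[w_m,M-1]$. If $3\mid m$, it equals $q^{f_m(w_m+f_m-1)}\qb{M-w_m}{f_m}$, and so generates the multisets of $f_m$ integers from $[w_m+f_m-1,M-1]$. This proves the following bounded refinement of the statement in \S1.

\begin{thm}
Let $M$ be a positive integer or $\infty$, and consider partitions of $(N_1,N_2)$ into parts $(m,n)$ with $m\ge1$ and $0\le n<M$.

Let $\mathcal B_M(N_1,N_2;i,j)$ count those with distinct parts, of which $i$ have $m\equiv1$, $j$ have $m\equiv2$, and none has $m\equiv0\pmod3$.

Let $\mathcal C_M(N_1,N_2;i,j)$ count those in which $i$ parts have $m\equiv0$ or $1$, $j$ parts have $m\equiv0$ or $2\pmod 3$, only parts with $3\mid m$ may be repeated, and every part $(m,n)$ satisfies
\[
n\ge\begin{cases}
f_{m+1}+f_{m+2},&\text{if }3\nmid m,\\
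f_m-1+f_{m+1}+f_{m+2}+f_{m+3},&\text{if }3\mid m,
\end{cases}
\]
where $f_k$ is the number of parts with first coordinate $k$. Then
\[
\mathcal B_M(N_1,N_2;i,j)=\mathcal C_M(N_1,N_2;i,j).
\]
\end{thm}

For example, with $M=\infty$ the number $(6,2)$ has nine partitions of each kind. Seven belong to both kinds:
\begin{gather*}
(5,0)+(1,2),\quad(5,1)+(1,1),\quad(5,2)+(1,0),\quad(4,0)+(2,2),\quad(4,1)+(2,1),\\
(4,0)+(1,0)+(1,2),\quad(4,1)+(1,0)+(1,1).
\end{gather*}
The other two of the first kind are $(4,2)+(2,0)$ and $(2,0)+(2,1)+(1,0)+(1,1)$. The other two of the second kind are $(6,2)$ and $(3,1)+(3,1)$.

\medskip\noindent{\bf Remark 2}: Since $1+z=(1-z^2)/(1-z)$, the sum of $\mathcal B_\infty$ over $i$ and $j$ also counts the partitions into parts $(m,n)$, repetition allowed, with $3\nmid m$ and with $m,n$ not both even. For $N_2=0$ these are Schur's partitions into parts $\equiv\pm1\pmod6$.

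\medskip\noindent{\bf Remark 3}: Conditions of the form \eqref{low}, for a single color, occur in Cavey's description \cite{Ca} of the trailing terms of products of alternating polynomials in two sets of variables. Sums resembling the left hand side of \eqref{plane} for $r=2$ occur in Carlsson and Mellit's formula for the nabla operator \cite{CaM}.

\section{G\"ollnitz's colors and higher dimensions}

For $r=3$, the sum in \eqref{plane} uses a ternary color. In one dimension, G\"ollnitz's theorem does without it. We show that this saving cannot be made in two dimensions by any sum of the same type. The same calculation rules out higher dimensions for Schur's colors.

Fix $k\ge1$ and a finite set of colors, each a monomial in $A,B,C$. To a color $\alpha$ attach a vector $v_\alpha\in\mathbb Z_{\ge0}^k$ and an integer $n_\alpha\ge0$. The parts of that color are $P=(m,\alpha)$ with $m\in v_\alpha+\mathbb Z_{\ge0}^k$. They have weight $x_P=\alpha\,t^mq^{n_\alpha}$, where $t^m=t_1^{m_1}\cdots t_k^{m_k}$. Let $d\big((m,\alpha),(m',\beta)\big)$ be a symmetric function with values in $\mathbb Z_{\ge0}$ that depends only on $\alpha$, $\beta$ and $m-m'$, and vanishes when $m-m'$ is large. With $E$ as in \eqref{Ew}, we call
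\begin{equation}
\sum_\pi q^{E(\pi)}\prod_P\frac{x_P^{f_P}}{(q)_{f_P}}
\label{loc}
\end{equation}
a {\it local sum in dimension} $k+1$. The left hand side of \eqref{plane} is a local sum in dimension $2$. Let $D(\alpha,\beta)$ be the integer obtained by summing $d$ over all differences $m-m'\in\mathbb Z^k$.

Take the colors $A,B,C,AB,AC,BC$, and suppose that \eqref{loc} equals
\begin{equation}
\prod_{m\in\mathbb Z_{\ge0}^k}(-At^m)_\infty(-Bt^m)_\infty(-Ct^m)_\infty .
\label{target}
\end{equation}
The coefficient of $A$ gives $v_A=0$ and $n_A=0$. The coefficient of $A^2t^0$ gives $d(P,P)=1$ for parts of color $A$. The rest of the coefficient of $A^2$ then says that $\sum t^{m+m'}(1-q^{d})=0$, summed over pairs of different parts of color $A$. So $d=0$ for all such pairs.

We can now sum over the parts of color $A$ by Euler's formula $\sum_fq^{\binom f2}z^f/(q)_f=(-z)_\infty$. For a partition $\pi$ in the other colors, put $\kappa_m(\pi)=\sum_Pf_P\,d(P,(m,A))$. After division by $\prod_m(-At^m)_\infty$, our assumption reads
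\begin{equation}
\sum_\pi\frac{q^{E(\pi)}}{\prod_m(-At^m)_{\kappa_m(\pi)}}\prod_P\frac{x_P^{f_P}}{(q)_{f_P}}
=\prod_m(-Bt^m)_\infty(-Ct^m)_\infty .
\label{noA}
\end{equation}
Let $u_P$ be the value of $x_P/\prod_m(-At^m)_{\kappa_m(P)}$ at $B=C=1$. The coefficient of $B^1C^0$ in \eqref{noA} gives
\begin{equation}
\sum_{P\text{ of color }B\text{ or }AB}u_P=\frac1{(1-t_1)\cdots(1-t_k)} .
\label{linB}
\end{equation}
Put $q=1$ and all $t_i=t$, multiply by $(1-t)^k$, and let $t\to1$ (see Appendix B). The coefficients of $A$ and $A^2$ become
\[
1-\frac{D(A,B)}{2^k}=0,\qquad \frac1{3^k}\binom{D(A,B)+1}2-\frac{D(A,AB)}{2^k}=0 .
\]
Thus
\begin{equation}
D(A,B)=2^k,\qquad D(A,AB)=\frac{2^{2k-1}(2^k+1)}{3^k}.
\label{DD}
\end{equation}
For $k\ge2$ the second number is not an integer, because $2^k+1<3^k$. The letter $C$ has played no role so far, so this contradiction applies equally to the three colors $A,B,AB$.

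Let $k=1$. By \eqref{DD} and its analogues with the letters permuted, the numbers $D(A,B)$, $D(A,C)$, $D(B,C)$, $D(A,AB)$ and $D(A,AC)$ all equal $2$. In what follows, $P$ runs over the parts of color $B$ or $AB$, $Q$ over those of color $C$ or $AC$, and $R$ over those of color $BC$. Take the coefficient of $BC$ in \eqref{noA}, and use $\sum u_P\sum u_Q=(1-t)^{-2}$. We obtain
\begin{equation}
\sum_Ru_R=\sum_{P,Q}u_Pu_Q\frac{1-\rho_{PQ}}{1-q},\qquad
\rho_{PQ}=q^{d(P,Q)}\prod_m\frac{(-At^m)_{\kappa_m(P)}(-At^m)_{\kappa_m(Q)}}{(-At^m)_{\kappa_m(P)+\kappa_m(Q)}} .
\label{linBC}
\end{equation}
The logarithmic derivative of $(-z)_n$ at $q=1$ is $\binom n2z/(1+z)$. Hence
\[
\lim_{q\to1}\frac{1-\rho_{PQ}}{1-q}=d(P,Q)-\sum_m\kappa_m(P)\kappa_m(Q)\frac{At^m}{1+At^m},
\]
and this vanishes when $P$ and $Q$ are far apart. Write
\[
\xi=D(A,BC),\qquad \eta=D(AB,C)+D(AC,B),\qquad\zeta=D(AB,AC).
\]
In \eqref{linBC} let $q\to1$, multiply by $1-t$, and let $t\to1$. By Appendix B we get, as power series in $A$,
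\[
\int_0^1\frac{d\lambda}{(1+\lambda A)^{\xi}}
=\int_0^1\frac{\lambda}{(1+\lambda A)^4}
\Big(2+\eta A+\zeta A^2-\frac{4(1+A)^2\lambda A}{1+\lambda A}\Big)\,d\lambda .
\]
The coefficients of $A$ and $A^2$ are
\[
-\frac\xi2=\frac\eta2-4,\qquad \frac{\xi(\xi+1)}6=\frac\zeta2-\frac{4\eta}3+\frac{22}3 .
\]
Eliminating $\eta$ gives $3\zeta=\xi^2-7\xi+20$. The right hand side is congruent to $(\xi+1)^2+1$ modulo $3$, and so is never a multiple of $3$. We have proved the following.

\begin{thm}
No local sum in dimension $2$ with the six colors $A,B,C,AB,AC,BC$ equals the product \eqref{target}. No local sum in dimension $3$ or more with the three colors $A,B,AB$ equals that product with $C=0$.
\end{thm}

\noindent{\bf Remark 4}: At $q=0$ a local sum counts partitions with difference conditions. There the six colors do suffice for $k=1$, by the refinement of G\"ollnitz's theorem in \cite{AAG}. The obstruction comes entirely from the second coordinate.

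\section{Prospects}

We have not obtained a bipartite theorem that reduces to G\"ollnitz's own difference conditions on the axis. Theorem 3 says only that it cannot be a local sum in six colors. Two possibilities remain open. One is to admit ternary parts whose second coordinate is positive. The other is to admit lower bounds that depend on the whole partition, as happens for the quaternary parts in \cite{AAB}. Nor do we know a bipartite form of the Rogers--Ramanujan identities. Our functional equation \eqref{fe} uses free color parameters, which those identities lack.

The number $\mathcal D$ in Theorem 1 is symmetric in $N_1$ and $N_2$. Hence so is $\mathcal S$, although \eqref{low} treats the two coordinates quite differently. A direct bijection explaining this would be of interest. Its bounded counterpart is the symmetry $\widetilde H_{(M^L)}(x;q,t)=\widetilde H_{(L^M)}(x;t,q)$, which by \eqref{key} relates the sum with bounds $(L,M)$ to the sum with bounds $(M,L)$.

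\section{Appendix A}

We show that \eqref{T} is unchanged when two adjacent entries $y_i=b$ and $y_{i+1}=b'$ are exchanged. Fix the multiset $\{x_i,x_{i+1}\}$ and all other entries of $x$. Let $k$ be the number of linked positions among $i$ and $i+1$. By \eqref{c}, the quantities $c(x,y)-c_{i,i+1}$ and $s(x,y)$ depend on the arrangement of these two positions, in $x$ and in $y$, only through $k$. So it suffices to show that the exchange preserves the multiset of pairs $(k,c_{i,i+1})$ arising from the arrangements of $\{x_i,x_{i+1}\}$.

If $x_i=x_{i+1}=a$, the only pair is $(\eps(a,b)+\eps(a,b'),\chi(a>0))$, which is symmetric in $b$ and $b'$.

Otherwise name the two entries $a$ and $a'$ so that $a>0$, and either $a'=0$ or $a'>a$. Then
\[
\delta=\eps(a,b)-\eps(a',b)\quad\text{and}\quad\delta'=\eps(a,b')-\eps(a',b')
\]
lie in $\{0,1\}$. Subtract the symmetric pair $(\eps(a',b)+\eps(a',b'),\chi(a'>0))$ from $(k,c_{i,i+1})$. What remains is $(\delta,1-\delta)$ for the arrangement $(a,a')$, and $(\delta',\delta)$ for $(a',a)$. Exchanging $b$ and $b'$ exchanges $\delta$ and $\delta'$. If $\delta=\delta'$, nothing changes. If $\delta\ne\delta'$, the two pairs are $(1,0)$ and $(0,1)$ both before and after.

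\section{Appendix B}

We justify the limits in \S5. In \eqref{linB} and \eqref{linBC}, the coefficient of each monomial in $A,t_1,\dots,t_k$ is a polynomial in $q$, so we may put $q=1$. Set all $t_i=t$ and fix a power of $A$. Each sum splits into finitely many sums $\sum_m\phi(m)$, according to the colors and, in \eqref{linBC}, the difference between the sizes of $P$ and $Q$.

Since $d$ is translation invariant and has finite range,
\[
\phi(m)=c(t)\,t^{\nu(m_1+\dots+m_k)}
\]
as soon as all coordinates of $m$ exceed a constant. Here $c$ is a Laurent polynomial and $\nu\ge1$. The remaining terms are $O(t^{m_1+\dots+m_k})$ for $\frac12\le t<1$, so together they contribute $O((1-t)^{1-k})$. Consequently
\[
\lim_{t\to1}\,(1-t)^k\sum_m\phi(m)=\frac{c(1)}{\nu^k}.
\]
The monomial $c(1)\lambda^\nu$ is found by replacing every $t^{m'}$ in the summand by one variable $\lambda$. For a part $P$ of color $\alpha$, this turns $u_P$ into $\alpha\lambda(1+\lambda A)^{-D(A,\alpha)}$, with $B=C=1$.

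In \eqref{linBC}, let $P$ and $Q$ have colors $\alpha$ and $\beta$. Summing over the difference of their sizes turns $d(P,Q)$ into $D(\alpha,\beta)$, and $\sum_m\kappa_m(P)\kappa_m(Q)$ into $D(A,\alpha)D(A,\beta)=4$. Finally, for $k=1$ we have $1/\nu=\int_0^1\lambda^{\nu}\,d\lambda/\lambda$, which accounts for the integrals.

\begin{thebibliography}{99}

\bibitem{AAB} K. Alladi, G. E. Andrews and A. Berkovich, {\it A new four parameter $q$-series identity and its partition implications}, Invent. Math. {\bf 153} (2003), 231--260.

\bibitem{AAG} K. Alladi, G. E. Andrews and B. Gordon, {\it Generalizations and refinements of a partition theorem of G\"ollnitz}, J. Reine Angew. Math. {\bf 460} (1995), 165--188.

\bibitem{AB1} K. Alladi and A. Berkovich, {\it A double bounded version of Schur's partition theorem}, Combinatorica {\bf 22} (2002), 151--168.

\bibitem{AB2} K. Alladi and A. Berkovich, {\it A double bounded key identity for G\"ollnitz's (BIG) partition theorem}, in Symbolic Computation, Number Theory, Special Functions, Physics and Combinatorics, Kluwer (2001), 13--32.

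\bibitem{AG} K. Alladi and B. Gordon, {\it Generalizations of Schur's partition theorem}, Manuscripta Math. {\bf 79} (1993), 113--126.

\bibitem{A1} G. E. Andrews, {\it A new generalization of Schur's second partition theorem}, Acta Arith. {\bf 14} (1968), 429--434.

\bibitem{A2} G. E. Andrews, {\it A general theorem on partitions with difference conditions}, Amer. J. Math. {\bf 91} (1969), 18--24.

\bibitem{A3} G. E. Andrews, {\it The Theory of Partitions}, Addison-Wesley (1976).

\bibitem{A4} G. E. Andrews, {\it An extension of Carlitz's bipartition identity}, Proc. Amer. Math. Soc. {\bf 63} (1977), 180--184.

\bibitem{C} L. Carlitz, {\it A problem in partitions}, Duke Math. J. {\bf 30} (1963), 203--213.

\bibitem{CaM} E. Carlsson and A. Mellit, {\it A combinatorial formula for the nabla operator}, preprint (2020).

\bibitem{Ca} I. Cavey, {\it Effective divisors and Newton--Okounkov bodies of Hilbert schemes of points on toric surfaces}, arXiv:2203.02843.

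\bibitem{CM} M. S. Cheema and T. S. Motzkin, {\it Multipartitions and multipermutations}, Proc. Sympos. Pure Math. {\bf 19} (1971), 39--70.

\bibitem{CHMMW} S. Corteel, J. Haglund, O. Mandelshtam, S. Mason and L. Williams, {\it Compact formulas for Macdonald polynomials and quasisymmetric Macdonald polynomials}, arXiv:2004.11907.

\bibitem{CL} S. Corteel and J. Lovejoy, {\it An iterative-bijective approach to generalizations of Schur's theorem}, European J. Combin. {\bf 27} (2006), 496--512.

\bibitem{GW} A. Garbali and M. Wheeler, {\it Modified Macdonald polynomials and integrability}, arXiv:1810.12905.

\bibitem{G} H. G\"ollnitz, {\it Partitionen mit Differenzenbedingungen}, J. Reine Angew. Math. {\bf 225} (1967), 154--190.

\bibitem{HHL} J. Haglund, M. Haiman and N. Loehr, {\it A combinatorial formula for Macdonald polynomials}, J. Amer. Math. Soc. {\bf 18} (2005), 735--761.

\bibitem{JL} E. Y. Jin and X. Lin, {\it Monomial expansions of modified Macdonald polynomials}, arXiv:2506.23373.

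\bibitem{K} I. Konan, {\it Beyond G\"ollnitz' theorem II: arbitrarily many primary colors}, J. Combin. Theory Ser. A {\bf 191} (2022).

\bibitem{LN} N. A. Loehr and E. Niese, {\it A bijective proof of a factorization formula for specialized Macdonald polynomials}, Ann. Comb. {\bf 16} (2012), 815--828.

\bibitem{S} I. Schur, {\it Zur additiven Zahlentheorie}, S.-B. Preuss. Akad. Wiss. Phys.-Math. Kl. (1926), 488--495.

\end{thebibliography}
\end{document}
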